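\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Clin}{C_{\mathrm{lin}}}
\newcommand{\add}{\mathrel{+\!\!=}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\be}{\mathbf{e}}

\title{Conditional Disclosure of Secrets:\\ The Capacity Gap Below One Half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In conditional disclosure of secrets (CDS), Alice and Bob each send one signal to Carol, who must learn their common secret when their inputs satisfy a given function and learn nothing otherwise. Li and Sun showed that the capacity takes its highest value $1/2$ exactly when the graph of the function has no obstruction of a certain kind. We give a quantitative form of this theorem with sharp exponents. If the graph has $n$ nodes and its narrowest obstruction has width $\tau$, the capacity falls short of $1/2$ by at least $1/(2\tau^2)$ and at most $10\ln n/\tau$. Our main result is that the smallest nonzero shortfall among $n$-node instances is $n^{-2}$, up to a polylogarithmic factor. Linear schemes are known to lose at least $1/(2(n-1))$ whenever there is an obstruction. Non-linear schemes can therefore improve the shortfall quadratically, and up to logarithmic factors no larger improvement is possible. For functions defined on all input pairs, we show that the capacity is either $1/2$ or at most $5/12$.
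\end{abstract}

\allowdisplaybreaks
\section{Introduction}
For many multi-user communication problems with perfect security, the instances that achieve the highest possible rate can be recognized from a graph, and linear codes are optimal for them. Much less is understood just below the highest rate. One would like to know how much rate is lost there, and whether linear codes still predict the size of the loss.

We study these questions for conditional disclosure of secrets (CDS) \cite{GIKM}. Alice has an input $x$ and Bob has an input $y$. Both know a secret $S$ and a noise variable $Z$, and they send signals $A_x$ and $B_y$ to Carol, who knows the inputs. The two signals must determine $S$ when $f(x,y)=1$ and be independent of $S$ when $f(x,y)=0$. The capacity $C$ is the supremum of the number of secret bits per transmitted bit. Outside degenerate cases, $C\le 1/2$.

\subsection{Motivation}
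Li and Sun \cite[Theorem 1]{LS1} characterized the instances with $C=1/2$. Represent $f$ by a bipartite graph, with a qualified edge where $f=1$ and an unqualified edge where $f=0$. Then $C=1/2$ unless some qualified component contains an unqualified path whose ends are joined by a qualified edge. We call such a path an \emph{obstruction}, and we call $1/2-C$ the \emph{gap}.

This characterization does not give the size of the gap. Its authors note that their converse can be made quantitative, but state no general bound \cite[Remark 1]{LS1}. For a six-node instance they find the linear capacity $2/5$, while Shannon inequalities give only $C\le5/12$. They leave open whether this discrepancy calls for non-linear codes or for stronger inequalities \cite[Remark 3]{LS1}. We show that on large instances the analogous discrepancy can be quadratic, and that non-linear codes can account for nearly all of it.

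\subsection{Comparison to Previous Work}
The closest work after \cite{LS1} is \cite{LS2}. It proves that linear schemes have rate at most $(\rho-1)/(2\rho)$, where $\rho$ is the least size of a connected set of qualified edges that covers the nodes of an obstruction and contains the edge joining its ends. It also shows that this is the linear capacity when the qualified edges form paths and cycles. Since $\rho\le n-1$ in an $n$-node graph, the linear capacity satisfies
\begin{equation}
\Clin\le\frac12-\frac1{2(n-1)}\qquad\text{whenever there is an obstruction.}\label{eq:lin}
\end{equation}
Other extremal rates for CDS and secure storage are studied in \cite{LS3,Noise,Key}. In the opposite regime, Applebaum and Arkis \cite{AA} show that every instance has capacity at least a positive constant.

Non-linear CDS protocols are known to beat linear ones for one-bit secrets \cite{GKW,LVW}. That comparison does not extend to capacity, where a linear scheme may use an arbitrarily long secret. Separations in capacity are known in network coding and index coding \cite{DFZ,BKL2}, using components that favor different field characteristics. Our separation has a different source, since the construction is entirely binary and (\ref{eq:lin}) holds in every characteristic.

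\subsection{Main Contribution and Technique}
Theorem \ref{thm:bounds} bounds the gap of every instance from both sides, and contains the characterization of \cite{LS1}. Theorem \ref{thm:main}, the main result, shows that the highest capacity below $1/2$ on $n$ nodes is $1/2-n^{-2+o(1)}$. Theorem \ref{thm:total} shows that a nonzero gap is at least $1/12$ when $f$ is defined on all input pairs.

The converse makes the alignment argument of \cite{LS1} quantitative, in the spirit of the chain bounds for index coding \cite{BKL1,MCJ}. The general achievable scheme combines the half-rate scheme of \cite{LS1} with the random decompositions of Linial and Saks \cite{LinialSaks}. The main new ingredient is a non-linear form of signal alignment, based on words of involutions in which each letter commutes with the product of the earlier ones. We show that polylogarithmically many letters suffice to flip any chosen bit of a long register by a short word of this kind. The underlying identity is the one behind the Mermin--Peres magic square \cite{Mermin,Peres}. The recursion is inspired by Barrington's theorem \cite{Barrington} and by computation with registers of arbitrary initial content \cite{BC,Catalytic}.

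\section{Problem Statement}
We use the model of \cite{LS1}. The function $f$ is defined on a set $\mathcal I\subseteq\mathcal X\times\mathcal Y$, where $\mathcal X,\mathcal Y$ are finite. It is \emph{total} if $\mathcal I=\mathcal X\times\mathcal Y$. The secret $S\in\F_p^L$ and the noise $Z\in\F_p^{L_Z}$ are uniform and independent, and entropy is measured in $p$-ary units. A scheme specifies signals $A_x,B_y\in\F_p^N$, each a function of $(S,Z)$, such that for all $(x,y)\in\mathcal I$,
\begin{align}
\text{(Correctness)}\quad H(S|A_x,B_y)&=0\qquad\text{if } f(x,y)=1,\label{eq:dec}\\
\text{(Security)}\quad I(S;A_x,B_y)&=0\qquad\text{if } f(x,y)=0.\label{eq:sec}
\end{align}
The rate of the scheme is $L/(2N)$. The capacity $C$ is the supremum of the rate over all schemes, with $p,L,N,L_Z$ unrestricted. The linear capacity $\Clin$ is the supremum over schemes whose signals are linear in $(S,Z)$.

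\subsection{Graph Representation and Obstructions}
The graph $G_f$ has a node for each signal, and $n$ denotes the number of nodes. We use the same symbol for a node and its signal. Each $(x,y)\in\mathcal I$ gives an edge $\{A_x,B_y\}$, called \emph{qualified} if $f(x,y)=1$ and \emph{unqualified} otherwise. As in \cite{LS1}, all instances are assumed to have a qualified edge and to be \emph{non-degenerate}, meaning that every node lies on an unqualified edge. In particular,
\begin{equation}
I(S;v)=0\qquad\text{for every node } v.\label{eq:single}
\end{equation}
Let $\dist(u,v)$ be the distance between $u$ and $v$ along qualified edges. A \emph{qualified component} is the subgraph induced by a maximal set of nodes at finite distance from each other.

\begin{definition}[Obstruction]
An obstruction is a sequence $(v_0,\dots,v_k)$ of distinct nodes in one qualified component such that every $\{v_{i-1},v_i\}$ is an unqualified edge and $\{v_0,v_k\}$ is a qualified edge.
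\end{definition}

\begin{definition}[Weight and Width]
The weight of an obstruction is $\sum_{i=1}^k\dist(v_0,v_i)$. Its width is $\max\{k,\max_i\dist(v_0,v_i)\}$. We write $\lambda$ for the least weight and $\tau$ for the least width of an obstruction in $G_f$, with $\lambda=\tau=\infty$ if there is none.
\end{definition}

If there is an obstruction, then
\begin{equation}
\tau<n,\qquad\lambda\le\tau^2,\qquad\lambda\le n(n-1)/2.\label{eq:params}
\end{equation}
The last inequality holds because the $i$th nearest node to $v_0$ in its component is at distance at most~$i$.

\section{Results}
We begin with bounds that apply to all instances.

\begin{theorem}\label{thm:bounds}
Every CDS instance satisfies
\[
\frac1{2\tau^2}\ \le\ \frac1{2\lambda}\ \le\ \frac12-C\ \le\ \frac12-\Clin\ \le\ \frac{10\ln n}{\tau}.
\]
\end{theorem}

Theorem \ref{thm:bounds} is proved in Section \ref{sec:bounds}. All five quantities are zero if there is no obstruction and positive otherwise, which recovers \cite[Theorem 1]{LS1}.

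\begin{example}\label{ex:six}
The six-node instance of \cite{LS1} has the qualified path $(A_1,B_1,A_2,B_2,A_3,B_3)$, and its other four input pairs are unqualified. The obstruction $(B_2,A_1,B_3,A_2)$ has weight $3+2+1=6$. Hence $C\le5/12$, the value that \cite{LS1} found by computer to be the best consequence of Shannon inequalities.
\end{example}

\begin{example}\label{ex:long}
Let $j\ge2$ be even. Take a qualified path $(w_0,\dots,w_{2j+1})$ and the unqualified path $(w_{j+1},w_0,w_{2j+1},w_j)$. For non-degeneracy, add one node on each side, joined to the opposite side by unqualified edges only. Here $\tau=j+1$, $\lambda=2\tau$ and $n=2\tau+2$. The gap is at least $1/(4\tau)$, so the upper bound of Theorem \ref{thm:bounds} is tight up to a logarithmic factor, even for non-linear schemes.
\end{example}

By Theorem \ref{thm:bounds} and (\ref{eq:params}), a nonzero gap is at least $1/(n(n-1))$. This is far smaller than the loss in (\ref{eq:lin}). Our main result shows that it is essentially the right answer.

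\begin{theorem}\label{thm:main}
Let $\Delta_n$ be the smallest value of $1/2-C$ over all $n$-node CDS instances with $C<1/2$. Then
\[
\frac1{n(n-1)}\ \le\ \Delta_n\ \le\ O\!\left(\frac{\log^{12}n}{n^2}\right).
\]
For all large $n$, the upper bound is achieved by a binary scheme with $L=N-4$, on an instance for which $\Clin\le\frac12-\frac1{2(n-1)}$.
\end{theorem}

Theorem \ref{thm:main} is proved in Section \ref{sec:main}. Since $\tau<n$, it shows that the lower bounds of Theorem \ref{thm:bounds} are also tight up to logarithmic factors. Moreover, Theorem \ref{thm:bounds} gives
\[
\tfrac12-\Clin\ \le\ 10\ln n\cdot\sqrt{2\left(\tfrac12-C\right)}
\]
for every instance. The quadratic advantage of non-linear schemes in Theorem \ref{thm:main} is thus the largest possible, up to logarithmic factors.

We explain the idea informally. Along an obstruction, the signal must move from $v_0$ to $v_k=v_0+S$ in small steps, each hidden by noise in the direction of the step. At a rate near $1/2$, the noise can change only slowly along qualified edges, so every new noise direction requires a long qualified path. A linear scheme needs enough directions to span the secret space. If the steps are permutations that need not commute, a few of them can generate all translations, and one long qualified path can serve many steps. The difficulty is that earlier steps, which depend on the secret, distort the noise that hides later steps. There is no distortion if each step commutes with the product of all earlier steps, and we construct sequences with this property.

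The instances in Theorem \ref{thm:main} leave $f$ undefined on many input pairs. Our last result, proved in Section \ref{sec:total}, shows that this is unavoidable.

\begin{theorem}\label{thm:total}
If $f$ is total, then either $C=1/2$ or $C\le5/12$.
\end{theorem}

\section{Proof of Theorem \ref{thm:bounds}}\label{sec:bounds}
The first inequality follows from (\ref{eq:params}) and the third is trivial. We prove the other two.

\subsection{Converse}
Fix any scheme.

\begin{lemma}[Approximate Noise Alignment]\label{lem:noise}
For nodes $u,v$ in the same qualified component, $H(u|v,S)\le\dist(u,v)(N-L)$.
\end{lemma}
\begin{proof}
If $\{u,v\}$ is a qualified edge, then (\ref{eq:dec}) and (\ref{eq:single}) give
\[
L=I(S;u|v)=H(u|v)-H(u|v,S)\le N-H(u|v,S).
\]
In general, apply $H(u|v,S)\le H(u|w,S)+H(w|v,S)$ along a shortest qualified path.
\end{proof}

\begin{lemma}[Approximate Signal Alignment]\label{lem:signal}
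For an unqualified edge $\{u,v\}$ and any node $w$, $I(S;w,v)\le I(S;w,u)+H(w|u,S)$.
\end{lemma}
\begin{proof}
We have $I(S;w,v)\le I(S;w,u)+I(S;v|w,u)$. Since $I(S;v|u)=0$ by (\ref{eq:sec}),
\[
I(S;v|w,u)\le I(S,w;v|u)=I(w;v|u,S)\le H(w|u,S).\qedhere
\]
\end{proof}

Lemma \ref{lem:noise} gives $N\ge L$, which settles the case $\lambda=\infty$. Otherwise take an obstruction $(v_0,\dots,v_k)$ of weight $\lambda$. Starting from $I(S;v_0,v_1)=0$, apply Lemma \ref{lem:signal} with $w=v_0$ along the path. As $\dist(v_0,v_k)=1$, Lemma \ref{lem:noise} yields
\[
L=I(S;v_0,v_k)\le\sum_{i=1}^{k-1}H(v_0|v_i,S)\le(\lambda-1)(N-L).
\]
Therefore $L/(2N)\le1/2-1/(2\lambda)$.

\subsection{Achievability}
We delete a small random set of nodes so that no obstruction survives. The tool is the following construction from \cite{LinialSaks}, whose proof we include.

\begin{lemma}[Random Decomposition]\label{lem:ls}
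Let $G$ be a graph on $n\ge3$ nodes and let $1\le\tau\le n$. There is a random node set $T$ such that $\Pr[v\notin T]\le5\ln n/\tau$ for every $v$, and any two nodes connected in the induced subgraph $G[T]$ are at distance less than $\tau$ in $G$.
\end{lemma}
\begin{proof}
Order the nodes and let $q=n^{-4/\tau}$. Give each node $c$ an independent integer radius $r_c\ge0$ with $\Pr[r_c\ge j]=q^j$. The leader of $v$ is the first node $c$ whose distance to $v$ is at most $r_c$. Keep $v$ if this distance is strictly less than $r_c$. The radii are memoryless, so $v$ is kept with probability $q\ge1-4\ln n/\tau$. If two adjacent nodes are kept, each is within the radius of the other's leader, so they have the same leader.

Let $T$ be the set of kept nodes if all radii are less than $\tau/2$, and let $T$ be empty otherwise. The second case has probability at most $nq^{\tau/2}=1/n\le\ln n/\tau$. Both claims follow.
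\end{proof}

Suppose $\tau<\infty$. Apply Lemma \ref{lem:ls} to the graph $G_1$ of qualified edges to get $T_1$, and call the components of $G_1[T_1]$ clusters. Let $G_2$ be the graph on all $n$ nodes formed by the unqualified edges with both ends in the same cluster. Apply the lemma to $G_2$ to get $T_2$, and put $T=T_1\cap T_2$.

We claim that $G_f[T]$ has no obstruction. An obstruction $(v_0,\dots,v_k)$ of $G_f[T]$ would lie in one cluster and be a path of $G_2[T_2]$. Then $G_2$ would contain a path from $v_0$ to $v_k$ of length less than $\tau$. This path stays in the cluster, so each of its nodes $v$ has $\dist(v_0,v)<\tau$. It is thus an obstruction of $G_f$ of width less than $\tau$, a contradiction.

Every edge has both ends in $T$ with probability at least $\theta=1-20\ln n/\tau$. For $\tau=\infty$ the same conclusions hold with $T$ the set of all nodes. We may assume $\theta>0$. Fix $0<\theta'<\theta$. By the law of large numbers, for large $N$ there are sets $T^1,\dots,T^N$, each inducing a graph without obstructions, such that every edge lies within at least $L=\lfloor\theta'N\rfloor$ of them.

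Choose a prime $p>\max(n,N)$ and encode $S$ into $(c_1,\dots,c_N)$ with a Reed--Solomon code, so that any $L$ of these symbols determine $S$. We disclose $c_j$ on $G_f[T^j]$ with a half-rate scheme as in \cite{LS1}. Split each qualified component of $G_f[T^j]$ into parts, namely the connected components of its unqualified edges. A node in part $i$ of qualified component $m$ sends
\[
z_{j,m}+i\,c_j
\]
as its $j$th symbol, where the $z_{j,m}$ are independent uniform noise symbols. Nodes outside $T^j$ send $0$.

The ends of a qualified edge within $T^j$ have the same $m$ and different $i$, because there is no obstruction. They determine $c_j$, so every qualified edge determines $S$. For an unqualified edge, the two $j$th symbols are equal and uniform, or are masked by independent noise, or one is $0$ and the other is $0$ or uniform. In each case their joint distribution does not depend on $S$. Different values of $j$ use independent noise, so (\ref{eq:sec}) holds. Letting $N\to\infty$ and $\theta'\to\theta$ gives $\Clin\ge1/2-10\ln n/\tau$.

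\section{Proof of Theorem \ref{thm:main}: Non-linear Achievability}\label{sec:main}
The lower bound follows from Theorem \ref{thm:bounds} and (\ref{eq:params}), and the bound on $\Clin$ is (\ref{eq:lin}). It remains to construct the instance and the scheme. We first build the sequences of permutations and then turn them into signals. All vector spaces in this section are over $\F_2$.

\subsection{Aligned Words}
An \emph{involution} is a permutation whose square is the identity. The identity itself is allowed.

\begin{definition}[Aligned Word]
Let $W=(\sigma_1,\dots,\sigma_\ell)$ be a sequence of involutions of a finite set, called letters. Its partial products are $h_0=\mathrm{id}$ and $h_j=\sigma_j\circ h_{j-1}$, and its value is $h_\ell$. The word $W$ is aligned if every $\sigma_j$ commutes with $h_{j-1}$, or equivalently with $h_j$.
\end{definition}

Two aligned words $W,W'$ can be combined in the following ways.
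\begin{itemize}
\item[(A1)] If the value of $W$ commutes with every letter of $W'$, then the concatenation $WW'$ is aligned.
\item[(A2)] Suppose $W'$ has value $h$ and $W$ has value $\zeta\circ h$, where $\zeta$ commutes with every letter of $W'$. Then $W$ followed by the reversal of $W'$ is aligned and has value $\zeta$.
\end{itemize}
The first rule is immediate. For the second, let $\sigma'_j$ and $h'_j$ be the letters and partial products of $W'$. Just before $\sigma'_j$ is applied in the reversed part, the partial product is $\zeta\circ h'_j$, which commutes with~$\sigma'_j$.

\begin{definition}[Program]
Consider a work register $\bw\in\F_2^b$ and an output register $\bu\in\F_2^{2^d}$, whose unit vectors $\be_a$ are indexed by addresses $a\in\{0,1\}^d$. A $(d;b,\ell,r)$-program is a family of aligned words $W_a$ of length $\ell$, acting on pairs $(\bw,\bu)$, with the following properties.
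\begin{itemize}
\item[(P1)] Every letter has the form $(\bw,\bu)\mapsto(\phi(\bw),\bu+\psi(\bw))$. Equivalently, it commutes with all translations of $\bu$.
\item[(P2)] The value of $W_a$ is $(\bw,\bu)\mapsto(\bw,\bu+\be_a)$.
\item[(P3)] The family has locality $r$: for each $j$, the $j$th letter of $W_a$ is determined by a fixed set of at most $r$ bits of $a$.
\end{itemize}
\end{definition}

A program uses at most $2^r\ell$ distinct letters. We may always increase $b$ by adding unused bits and increase $\ell$ by adding identity letters. If $M$ is a linear map defined on $\F_2^{2^d}$, replacing each $\psi$ by $M\psi$ respects composition. This turns $W_a$ into an aligned word $W_a[M]$ whose value adds $M\be_a$ to a register in the codomain of $M$.

We need to perform additions that depend on a control register $\bc$, at a time when $\bc$ has already been shifted. A \emph{guarded sum} is an expression
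\[
F_a(\bc)=\sum_{i=1}^m\mu_i(\bc)\,g_i(a),
\]
together with sets $Q_1,\dots,Q_m\subseteq\{0,1\}^d$, called guards. Here $\mu_i$ is $\F_2$-valued, and $g_i$ takes values in the space of a target register $\bt$. Each $Q_i$ is either empty or a subcube, obtained by fixing some address bits, and $g_i$ vanishes on $Q_i$. A translation $(\bc,\bt)\mapsto(\bc+\bc_0,\bt+\bt_0)$ is \emph{harmless at $a$} if
\[
\mu_i(\bc+\bc_0)=\mu_i(\bc)\qquad\text{for all $\bc$ and all $i$ with } a\notin Q_i.
\]
In particular, translations of $\bt$ alone are harmless. All these translations leave work registers unchanged.

\begin{lemma}[Controlled Addition]\label{lem:control}
Suppose a $(d;b,\ell,r)$-program exists, and let $F$ be a guarded sum with $m$ terms. There are aligned words $W'_a$, acting on $\bc$, $\bt$ and a work register, such that the value of $W'_a$ adds $F_a(\bc)$ to $\bt$ and changes nothing else, and every letter of $W'_a$ commutes with every translation harmless at $a$. The work size, length and locality can be chosen to be either
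\[
\text{(i)}\quad(mb,\ \ell,\ r)\qquad\text{or}\qquad\text{(ii)}\quad(b,\ d\ell,\ r+1).
\]
\end{lemma}
\begin{proof}
In both constructions every letter of $W'_a$ has the form
\begin{equation}
(\bw,\bc,\bt)\mapsto(\phi_{\bc}(\bw),\ \bc,\ \bt+\psi_{\bc}(\bw)),\label{eq:form}
\end{equation}
where $\phi_{\bc}$ and $\psi_{\bc}$ depend on $\bc$ only through the bits $\mu_i(\bc)$ with $a\notin Q_i$. Such a letter commutes with the translations harmless at $a$. Since $\bc$ never changes, alignment can be checked separately for each value of $\bc$.

(i) We run the terms in parallel, giving term $i$ its own work register $\bw_i\in\F_2^b$. Let $M_i$ be the linear map $\be_a\mapsto g_i(a)$. If $Q_i\ne\emptyset$, let $a^{(i)}\in Q_i$ be obtained from $a$ by overwriting the bits fixed by $Q_i$. On $(\bw_i,\bt)$, term $i$ uses the word
\[
\begin{cases}
W_a[M_i]&\text{if }\mu_i(\bc)=1,\\
W_{a^{(i)}}[M_i]&\text{if }\mu_i(\bc)=0\text{ and }Q_i\ne\emptyset,\\
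\ell\text{ identity letters}&\text{if }\mu_i(\bc)=0\text{ and }Q_i=\emptyset.
\end{cases}
\]
This word is aligned, and it adds $\mu_i(\bc)g_i(a)$ because $g_i(a^{(i)})=0$. If $a\in Q_i$, then $a^{(i)}=a$ and the word does not depend on $\bc$.

Let the $j$th letter of $W'_a$ be the product of the $j$th letters of these $m$ words. Letters from different terms commute, so $W'_a$ is aligned and has the required value. Each bit of $a^{(i)}$ is determined by the same bit of $a$, so the locality is still $r$.

(ii) We make $d$ passes with one work register. For every $i$ and every address $a'\notin Q_i$, choose an index $j(i,a')\in\{1,\dots,d\}$ such that no element of $Q_i$ agrees with $a'$ in that bit. Such an index exists because $Q_i$ is empty or a subcube. For $1\le j\le d$ and $\epsilon\in\{0,1\}$, define a linear map by
\[
M_{j,\epsilon,\bc}\,\be_{a'}=\sum_{i:\ a'\notin Q_i,\ j(i,a')=j,\ a'_j=\epsilon}\mu_i(\bc)\,g_i(a').
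\]
Pass $j$ is the aligned word $W_a[M_{j,a_j,\bc}]$, and $W'_a$ is the concatenation of the passes. If $\mu_i$ occurs in $M_{j,a_j,\bc}$, then no element of $Q_i$ has $j$th bit $a_j$, so $a\notin Q_i$ as required.

The value of a pass only adds a function of $\bc$ to $\bt$, and so it commutes with all letters of the form (\ref{eq:form}). By (A1), $W'_a$ is aligned. It adds $\sum_jM_{j,a_j,\bc}\be_a$. This equals $F_a(\bc)$, since each term with $a\notin Q_i$ is counted once and the other terms vanish. A letter of pass $j$ depends on one additional address bit, namely $a_j$.
\end{proof}

\subsection{Recursive Construction}
The next lemma lengthens the address by a factor of about $3/2$.

\begin{lemma}[Address Extension]\label{lem:extend}
Let $d\ge3$ and $d'=\lceil2d/3\rceil$. If a $(d';b,\ell,r)$-program exists, then so do programs with parameters
\[
\text{(i)}\quad\big(d;\ 3\cdot2^{d'}(b+1),\ 5\ell,\ r\big)\qquad\text{and}\qquad\text{(ii)}\quad\big(d;\ b+3\cdot2^{d'},\ 5d'\ell,\ r+1\big).
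\]
\end{lemma}
\begin{proof}
Split the address into three blocks whose lengths differ by at most one. Any two blocks have at most $d'$ bits together. Associate a separate indeterminate with each possible value of each block, and write an address as a monomial $\alpha\beta\gamma$, with one factor per block. We regard $\bu$ as a linear combination of these monomials, so the goal is the translation $\zeta:\bu\mapsto\bu+\alpha\beta\gamma$. Primed letters below range over all values of the corresponding block. Introduce three registers
\[
\bx=\sum_{\beta'}x_{\beta'}\beta',\qquad\by=\sum_{\beta',\gamma'}y_{\beta'\gamma'}\beta'\gamma',\qquad\bz=\sum_{\alpha',\gamma'}z_{\alpha'\gamma'}\alpha'\gamma',
\]
which have at most $3\cdot2^{d'}$ bits in total.

\emph{Five operations.} In the coordinates $(\bx,\by,\bz,\bu)$, define
\begin{align*}
T_1:&\quad\bx\add\beta,\quad\by\add\beta\gamma;\\
T_2:&\quad\bz\add\alpha\gamma,\quad\bu\add\alpha\by+\alpha\gamma\bx.
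\end{align*}
Here $\add$ adds the right side to the named coordinate, and the other coordinates stay fixed. Put $\tilde\bu=\bu+\bx\bz$. In the coordinates $(\bx,\by,\bz,\tilde\bu)$, define
\begin{align*}
T_3:&\quad\by\add\beta\gamma;\\
T_4:&\quad\bz\add\alpha\gamma;\\
T_5:&\quad\bx\add\beta,\quad\tilde\bu\add\alpha\by+\beta\bz.
\end{align*}
Both $T_2\circ T_1$ and $T_5\circ T_4\circ T_3$ add $(\beta,\beta\gamma,\alpha\gamma)$ to $(\bx,\by,\bz)$. Note that $T_1$ preserves $\alpha\by+\alpha\gamma\bx$, and $T_4\circ T_3$ preserves $\alpha\by+\beta\bz$. Thus $T_5\circ T_4\circ T_3$ sends $\tilde\bu$ to $\tilde\bu+\alpha\by+\beta\bz$, whereas $T_2\circ T_1$ sends it to
\[
\bu+\alpha\by+\alpha\gamma\bx+(\bx+\beta)(\bz+\alpha\gamma)=\tilde\bu+\alpha\by+\beta\bz+\alpha\beta\gamma.
\]
Hence
\begin{equation}
T_2\circ T_1=\zeta\circ T_5\circ T_4\circ T_3.\label{eq:magic}
\end{equation}

\emph{Words for the operations.} Each $T_i$ depends on only two blocks. Using those blocks as the address, padded to $d'$ bits, we implement $T_i$ by an aligned word $V_i$ from Lemma \ref{lem:control}, in the coordinates in which $T_i$ was defined. The five words share one work register. For $T_1,T_3,T_4$ there is no control, all four registers form the target, and the guarded sum has a single term, with $\mu=1$ and empty guard.

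For $T_2$ the control is $(\bx,\by)$ and the target is $(\bz,\bu)$. The addition to $\bz$ is one term with $\mu=1$ and empty guard. The addition to $\bu$ is
\[
\alpha\by+\alpha\gamma\bx=\sum_{\beta'}\Big(x_{\beta'}+\sum_{\gamma'}y_{\beta'\gamma'}\Big)\alpha\beta'\gamma+\sum_{\beta',\gamma'}y_{\beta'\gamma'}\,\alpha\beta'(\gamma+\gamma').
\]
Terms of the first sum have empty guards, and terms of the second have guards $\{\gamma=\gamma'\}$. The translation $T_1$ flips only $x_\beta$ and $y_{\beta\gamma}$. It preserves each coefficient of the first sum, and it preserves $y_{\beta'\gamma'}$ when $\gamma\ne\gamma'$. So it is harmless at $(\alpha,\gamma)$, and $V_1V_2$ is aligned by (A1).

For $T_5$ the control is $(\by,\bz)$ and the target is $(\bx,\tilde\bu)$. The addition to $\bx$ is one term with $\mu=1$ and empty guard. The addition to $\tilde\bu$ is
\begin{align*}
\alpha\by+\beta\bz={}&\sum_{\gamma'}\Big(\sum_{\beta'}y_{\beta'\gamma'}+\sum_{\alpha'}z_{\alpha'\gamma'}\Big)\alpha\beta\gamma'\\
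&+\sum_{\beta',\gamma'}y_{\beta'\gamma'}\,\alpha(\beta+\beta')\gamma'+\sum_{\alpha',\gamma'}z_{\alpha'\gamma'}\,(\alpha+\alpha')\beta\gamma'.
\end{align*}
The guards in these three sums are $\emptyset$, $\{\beta=\beta'\}$ and $\{\alpha=\alpha'\}$, respectively. The translation $T_4\circ T_3$ flips only $y_{\beta\gamma}$ and $z_{\alpha\gamma}$, so it is harmless at $(\alpha,\beta)$ for the same reasons. Also, $T_3$ is a translation of the target of $V_4$. Two uses of (A1) show that $V_3V_4V_5$ is aligned.

\emph{Combining the words.} Translations of $\bu$ coincide with translations of $\tilde\bu$, and they are translations of the target in all five cases. They therefore commute with every letter. By (\ref{eq:magic}) and (A2), the word $V_1V_2$ followed by the reversal of $V_3V_4V_5$ is aligned and has value $\zeta$. Counting $\bx,\by,\bz$ as part of the work register, we obtain (P1) and (P2). Each guarded sum has at most $3\cdot2^{d'}$ terms, so the two options of Lemma \ref{lem:control} give the stated parameters.
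\end{proof}

Option (i) keeps the words short but uses a large work register. Switching to option (ii) in the last two steps makes the work register no larger than the output register.

\begin{lemma}[Short Programs]\label{lem:program}
For all sufficiently large $d$, there is a $(d;2^d,5d^6,4)$-program.
\end{lemma}
\begin{proof}
Let $d_0=d$ and $d_{i+1}=\lceil2d_i/3\rceil$. This sequence decreases strictly until it reaches $d_J=2$. Since $d_{i+1}-2\le\frac23(d_i-2)$, we have $d_i\le2+(2/3)^id$. As $d_{J-1}\ge3$, it follows that $(3/2)^{J-1}\le d$.

There is a $(2;0,1,2)$-program, whose only letter at address $a$ adds $\be_a$. Starting from it, apply Lemma \ref{lem:extend}(i) until the address has $d_2$ bits, and then apply Lemma \ref{lem:extend}(ii) twice. The final locality is $4$. Because $5<(3/2)^4$, the final length is $5^Jd_1d_2\le5d^6$.

Let $b_i$ be the work size at address length $d_i$. For $2\le i<J$ we have $b_i+1\le2^{d_{i+1}+2}(b_{i+1}+1)$. Hence
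\[
\log_2(b_2+1)\le\sum_{i=3}^J(d_i+2)\le\tfrac89d+4J=\tfrac89d+O(\log d).
\]
Finally, $b_0\le b_2+6\cdot2^{d_1}\le2^d$ for large $d$.
\end{proof}

\subsection{The Instance and the Scheme}
\begin{lemma}[From Programs to Schemes]\label{lem:scheme}
Let $d$ be as in Lemma \ref{lem:program}, and put $K=2^d$ and $\ell=5d^6$. For all integers $t\ge K$ and $n\ge133\ell t$, there is an $n$-node instance that has an obstruction of length $k=2K\ell+1$ and a binary scheme with $N=2Kt$ and $L=N-4$.
\end{lemma}
\begin{proof}
\emph{Step 1: the permutations.} Let $\Omega=\F_2^K\times\F_2^K$. Use the program of Lemma \ref{lem:program} twice, with each half of $\Omega$ in turn as the output register and the other half as the work register. For each coordinate $i\in\{1,\dots,2K\}$, this gives an aligned word of length $\ell$ whose value flips coordinate $i$. Its letters commute with all translations of the half containing $i$. List the letters of these $2K$ words in order as $\sigma_1,\dots,\sigma_{k-1}$. At most $32\ell$ of them are distinct.

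For $s=(s',s'')\in\Omega$, let $h^s_0$ be the translation by $(s',0)$, and define
\begin{equation}
h^s_j=\sigma_j^{\,s_i}\circ h^s_{j-1}\qquad\text{if position $j$ belongs to word $i$}.\label{eq:h}
\end{equation}
Thus word $i$ is executed if $s_i=1$ and skipped otherwise. Put $\sigma_0=\sigma_k=\mathrm{id}$ and $h^s_k=h^s_{k-1}$.

The first $K$ words remove the bits of $s'$ one at a time, and the last $K$ words add the bits of $s''$. So $h^s_k$ is the translation by $(0,s'')$. At the start of word $i$, the current permutation is a translation of the half containing $i$, and it commutes with all letters of that word. Since the word is aligned,
\begin{equation}
h^s_j\circ\sigma_j=\sigma_j\circ h^s_j\qquad\text{for all $s$ and } 0\le j\le k.\label{eq:commute}
\end{equation}

\emph{Step 2: the unqualified path.} Signals take values in $\Omega^t=\F_2^N$. Append four zeros to the secret to regard it as an element of $\Omega^t$. For $s\in\Omega^t$, let $h^s_j$ act on $\Omega^t$ componentwise. The noise is $Z=(Z_*,Z_0,Z_1)$, uniform on $\Omega^t\times\F_2^t\times\F_2^t$.

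For a letter $\sigma$, a bit $\epsilon$ and $0\le m\le t$, let $U(\sigma,\epsilon,m)$ be obtained from $Z_*$ by applying $\sigma$ to each of the first $m$ components in which $Z_\epsilon$ has a $1$. This variable is uniform on $\Omega^t$, and $U(\sigma,\epsilon,0)=Z_*$. Define
\[
v_j=h^S_j\big(U(\sigma_j,\ j\bmod2,\ t)\big),\qquad0\le j\le k.
\]
Give $v_j$ to Alice for even $j$ and to Bob for odd $j$. Let the edges $\{v_{j-1},v_j\}$ be unqualified, and let $\{v_0,v_k\}$ be qualified. The last edge satisfies (\ref{eq:dec}) because $v_0+v_k=S$.

To verify security, fix $S=s$ and consider one of the $t$ components. In that component let $\omega=h^s_{j-1}(Z_*)$, and let $\eta,\eta'$ be the bits of $Z_{(j-1)\bmod2}$ and $Z_{j\bmod2}$. By (\ref{eq:h}) and (\ref{eq:commute}), the component of $(v_{j-1},v_j)$ equals
\[
\big(\sigma_{j-1}^{\,\eta}(\omega),\ \sigma_j^{\,\eta'+\delta}(\omega)\big),
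\]
where the bit $\delta$ is determined by $s$. For every $s$, the triple $(\omega,\eta,\eta'+\delta)$ is uniform, and the $t$ triples are independent. Hence the distribution of $(v_{j-1},v_j)$ does not depend on $s$.

\emph{Step 3: the qualified path.} We now place all the $v_j$ on one qualified path. Each node $v$ of this path will have a \emph{content} $U_v$, which is one of the variables $U(\sigma,\epsilon,m)$. Its signal will be $\pi^S_v(U_v)$ for permutations $\pi^s_v$ of $\Omega^t$. The signals $v_j$ already have this form.

Call two contents \emph{close} if each value of either one can occur together with at most two values of the other. Equal contents are close, and so are $U(\sigma,\epsilon,m-1)$ and $U(\sigma,\epsilon,m)$.

The path begins with $v_k,v_0$, which both have content $Z_*$, and alternates between Bob and Alice. Sort $v_1,\dots,v_{k-1}$ into at most $64\ell$ classes according to the pair $(\sigma_j,j\bmod2)$. For each class $(\sigma,\epsilon)$, with $\kappa$ members say, extend the path by nodes with contents $U(\sigma,\epsilon,m)$, where $m$ runs through
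\[
1,\ 2,\ \dots,\ t-1,\ \underbrace{t,\ \dots,\ t}_{2\kappa\text{ times}},\ t-1,\ \dots,\ 1,\ 0.
\]
Exactly $\kappa$ of the $2\kappa$ middle nodes belong to the party that owns the class. Identify them with the members of the class. The nodes of the path other than $v_0,\dots,v_k$ are called \emph{relays}. Adjacent nodes have close contents, and every edge of the path except $\{v_k,v_0\}$ contains a relay.

So far there are at most $2+128\ell t+4K\ell\le n-2$ nodes. Append relays with content $Z_*$ until there are $n-2$. Finally, add one node on each side with constant signal, and join it to all nodes on the opposite side by unqualified edges. These edges are secure, because $\pi^s_v(U_v)$ is uniform for every $s$. The instance is non-degenerate, and $(v_0,\dots,v_k)$ is an obstruction.

\emph{Step 4: correctness at the relays.} It remains to choose the permutations of the relays so that, on every qualified edge, different secrets give disjoint sets of signal pairs. We use a greedy argument in the spirit of graph packing \cite{SS}. Treat the relays one at a time. For a relay $v$, choose $\pi^s_v$ for one secret $s$ after another, taking into account the at most two qualified neighbors $u$ whose signals are already defined.

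For such a neighbor, let $\Gamma_u$ be the set of values of the signal pair $(v,u)$ that are possible under the earlier secrets. The contents are close and there are fewer than $2^L$ earlier secrets. So each value of either signal lies in at most $2^{L+1}$ pairs of $\Gamma_u$.

Call $(\omega,\xi)\in\Omega^t\times\Omega^t$ \emph{forbidden} if, for one of these neighbors $u$, there is a possible value $(\omega,\omega')$ of $(U_v,U_u)$ with $(\xi,\pi^s_u(\omega'))\in\Gamma_u$. Each $\omega$, and likewise each $\xi$, lies in at most
\[
2\cdot2\cdot2^{L+1}=2^{N-1}
\]
forbidden pairs. The other pairs form a bipartite graph with $2^N$ vertices on each side and minimum degree at least $2^{N-1}$. This graph satisfies Hall's condition: a nonempty set of at most $2^{N-1}$ vertices on one side has at least $2^{N-1}$ neighbors, and a larger set is adjacent to the whole other side. Let $\pi^s_v$ be a perfect matching. Then no signal pair that is possible under $s$ lies in $\Gamma_u$.

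Every qualified edge that contains a relay is handled when the later of its two signals is defined. Hence (\ref{eq:dec}) holds on all qualified edges.
\end{proof}

To finish the proof of Theorem \ref{thm:main}, let $n$ be large and let $d$ be the largest integer with $665d^62^d\le n$. Then $K=2^d>n/(1330\log_2^6n)$. Apply Lemma \ref{lem:scheme} with $t=K$. The instance has an obstruction, so $C<1/2$, and
\[
\frac12-C\le\frac12-\frac{N-4}{2N}=\frac1{K^2}=O\!\left(\frac{\log^{12}n}{n^2}\right).
\]

\begin{remark}
All intermediate exponents occur as well. Fix $1<\nu<2$, and take $K=\Theta(n^{\nu-1})$ and $t=\lfloor n/(133\ell)\rfloor$ in Lemma \ref{lem:scheme}. Since $\lambda\le kn$, the gap lies between $1/(2kn)$ and $1/(Kt)$. It is therefore $n^{-\nu}$ up to a factor $O(\log^6n)$.
\end{remark}

\section{Proof of Theorem \ref{thm:total}}\label{sec:total}
By Theorem \ref{thm:bounds}, it suffices to show that a total instance with an obstruction has one of weight $6$. Recall that any two nodes on opposite sides now form a qualified or an unqualified edge.

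Take an obstruction $(v_0,\dots,v_k)$ with $k$ least. Then $k$ is odd and at least $3$. If $k>3$, then either $(v_0,\dots,v_3)$ or $(v_0,v_3,\dots,v_k)$ is a shorter obstruction, depending on the type of $\{v_0,v_3\}$. So $k=3$.

Suppose first that two nodes are at distance $5$, and let $(w_0,\dots,w_5)$ be a shortest qualified path between them. The edges $\{w_3,w_0\}$, $\{w_0,w_5\}$ and $\{w_5,w_2\}$ must be unqualified. Thus $(w_3,w_0,w_5,w_2)$ is an obstruction of weight $3+2+1=6$.

Otherwise all finite distances are at most $4$, so the ends of any unqualified edge within a qualified component are at distance exactly $3$. Let $(v_2,u,w,v_3)$ be a qualified path. If $\{w,v_1\}$ is qualified, then $\dist(v_3,v_1)=2$, and the obstruction $(v_3,v_2,v_1,v_0)$ has weight $3+2+1=6$. If $\{w,v_1\}$ is unqualified, then $(w,v_1,v_2,v_3)$ is an obstruction of weight $3+2+1=6$. This completes the proof.

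\section{Conclusion}
We have turned the characterization of capacity $1/2$ into two-sided bounds on the gap, with sharp exponents on both sides. The smallest nonzero gap on $n$ nodes is $n^{-2}$ up to a polylogarithmic factor, and only non-linear schemes can approach it.

Several questions remain. We have not determined the polylogarithmic factor in Theorem \ref{thm:main}. The exponent $12$ is not optimized, and we do not know whether $n^2\Delta_n$ is bounded. We also do not know whether the factor $\ln n$ in Theorem \ref{thm:bounds} is needed. Finally, our construction requires large instances, and it does not determine the capacity of the six-node instance in Example \ref{ex:six}.

\end{document}
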